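\documentclass[10pt]{iopart}
\usepackage{amssymb}

\newcommand{\Lnoise}[1]{{\cal L}_\sigma^{#1}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\refeq}[1]{(\ref{#1})}
\newcommand{\refsect}[1]{sect.~\ref{#1}}
\newcommand{\pde}{\partial}
\newcommand{\spint}{\int_{\rm sp}}
\newcommand{\Tloc}{T^{\rm loc}}
\newcommand{\sgn}{{\rm sgn}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Inverse stochastic trace formulas]{Trace formulas for stochastic
evolution operators: recovering the map from its spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stochastic trace formula expresses the spectrum of a one-dimensional
map with additive Gaussian noise in terms of the map. We invert it.
The tool is an identity, valid to all orders in the noise strength, for
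the variation of the second trace at fixed first trace. At a hyperbolic
fixed point the weak noise corrections to the first two traces,
supplemented by the second derivative of the map, determine the whole
conjugating function. The supplement cannot be dropped: we find all maps
for which the second order formula of the smooth conjugation method is
exact, and they fall into isospectral families. A saddlepoint lying
beyond all orders has no such degeneracy. From it we prove that the
spectrum, as a function of the noise strength, determines a generic
analytic map of the line, expanding at infinity and with at least two
fixed points, up to translation and reflection. Explicit examples are the
standard quartic repeller and, with one parameter value excepted, the
logistic maps beyond the first period doubling. Each is distinguished by
its spectrum from every other concave analytic map with two repelling
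fixed points.
\end{abstract}

\noindent
{\bf keywords:}
noise, Fokker-Planck operator, trace formulas, periodic orbits,
smooth conjugacies, inverse spectral problems, isospectrality.

\section{Introduction}

Noise is usually thought of as something that hides the dynamics. For the
spectrum of an evolution operator it has the opposite effect. The
eigenvalues of a deterministic chaotic map are built from the stabilities
of its cycles. Stabilities survive any smooth change of coordinates, so
the eigenvalues cannot tell a map from its smooth conjugates. Additive
noise singles out one coordinate, and the eigenvalues begin to depend on
the shape of the map in that coordinate. We ask how much of the shape they
retain.

The dependence was worked out by Cvitanovi\'c, Dettmann, Mainieri and
Vattay~\cite{CDMV1,CDMV2}. In ref.~\cite{CDMV2} they express the noise
corrections through the function that conjugates the map to a linear one
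near a cycle. They reach fifth order in the noise strength for a general
cycle, resum the repeats to third order, and point out that the
corrections are not invariant under changes of coordinates. Local matrix
representations later carried the expansion to order
eight~\cite{CSPVD} and to order 64~\cite{Dettmann}, and the late terms
were related to periodic solutions with nonzero
action~\cite{SPVV,PVV}, which also appear in activated escape~\cite{DG}.
All of this work leads from the map to the spectrum. In the opposite
direction, the rigidity theorems for expanding maps~\cite{SS,DK,YVZ}
concern smooth conjugacy, which is the most that cycle stabilities can
determine. We know of no earlier result that recovers the map itself from
its noisy spectrum.

Here we show that the trace formula can be inverted, and that the first
two traces are enough. At a fixed point the corrections of
ref.~\cite{CDMV2}, continued to all orders, determine the conjugating
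function once its quadratic coefficient is given (theorem~\ref{t:local}).
That one number is in general lost, as an exactly solvable family shows
(theorem~\ref{t:solvable}). In a chaotic system the perturbation series of
different cycles are superposed, so for the global problem we use instead
a saddlepoint that is labelled by its action. The outcome is that the
spectrum determines the map up to an isometry of the line
(theorems~\ref{t:global} and~\ref{t:concave}).

The general strategy comes from quantum inverse problems. Isolating one
orbit by its action, and comparing its repeats to recover two Taylor
coefficients per order, is the method of Zelditch for analytic
billiards~\cite{Zelditch}. Colin de Verdi\`ere and Guillemin obtain the
Taylor series of a potential well by a similar induction~\cite{CdVG}.
Splitting an inverse function into odd and even parts goes back to Abel,
and recovering the even part through a quadratic invariant is the idea of
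ref.~\cite{CdV}. Those theorems do not apply to the operator studied here,
which is not self-adjoint and has no Schr\"odinger form. What replaces
their calculations is the identity \refeq{key} below.

\section{Stochastic evolution operator and its traces}
\label{s:operator}

We consider the Langevin equation $x_{n+1}=f(x_n)+\sigma\xi_n$ on the real
line, with independent standard Gaussian $\xi_n$. Throughout we write
$t=\sigma^2$. Densities are evolved by the kernel
\beq
\Lnoise{}(x',x)=\frac{1}{\sqrt{2\pi t}}\,e^{-(f(x)-x')^2/2t}\,.
\eeq
For the global statements we assume that $f$ is real analytic and
expanding at infinity,
\beq
|f(x)|\geq\lambda|x|-C\,,\qquad \lambda>1\,.
\label{growth}
\eeq
This covers every polynomial of degree two or more. The operator is then
of trace class on a Gaussian weighted $L^2$ space (see the Appendix), and
its eigenvalues $\nu_j(\sigma)$, counted with algebraic multiplicity,
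satisfy
\bea
T_n&=&\sum_j\nu_j^n=\tr\Lnoise{n}
   =(2\pi t)^{-n/2}\int_{\mathbb{R}^n}dx\,e^{-S_n(x)/t}\,,
\label{trace}\\
S_n&=&\frac12\sum_{i=0}^{n-1}y_i^2\,,\qquad
y_i=f(x_i)-x_{i+1}\,,\qquad x_n=x_0\,.
\nonumber
\eea
By \refeq{growth}, $\|y\|\geq(\lambda-1)\|x\|-C\sqrt n$, so the action
$S_n$ grows at least quadratically.

Two maps are {\em congruent} if they are conjugate by an isometry
$x\to\pm x+{\rm const}$. Congruent maps have the same traces. We call two
maps {\em isospectral} if their $T_1$ and $T_2$ agree for a bounded
sequence of distinct noise strengths $\sigma_j$ with
$\sum\sigma_j^2=\infty$. This holds in particular if their eigenvalues
agree on some interval of $\sigma$, however short. It asks only for the
first two cumulants of the spectral determinant $\det(1-z\Lnoise{})$.

For isospectral maps and $n=1,2$, the difference of the two integrals
$\int dx\,e^{-\zeta S_n}$ is bounded and analytic in every half plane
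${\rm Re}\,\zeta>\zeta_0>0$. It vanishes at $\zeta_j=1/\sigma_j^2$, and
$\sum1/\zeta_j=\infty$ violates the Blaschke condition, so it vanishes
identically. By uniqueness of the Laplace transform the two maps have the
same volume function
\beq
\Omega_n(E)={\rm vol}\,\{x:\ S_n(x)\leq E\}\,,\qquad n=1,2\,.
\label{volume}
\eeq
For every smooth compactly supported $\chi$ they therefore have the same
\beq
I_n(\tau)=\int dx\,\chi(S_n)\,e^{i\tau S_n}
         =\int d\Omega_n(E)\,\chi(E)\,e^{i\tau E}\,.
\label{window}
\eeq
The window $\chi$ will let us pick out saddlepoints by their action, even
though their share of \refeq{trace} is exponentially small.

\section{Saddlepoint expansions}
\label{s:saddle}

Let $S$ be smooth, with a nondegenerate stationary point at
$s=0\in\mathbb{R}^n$ and Hessian $H$, and let $A$ be a smooth amplitude.
We define the formal power series in $t$
\beq
\spint ds\,A\,e^{-S/t}
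=\left\langle A\,e^{-[S(s)-S(0)-s\cdot Hs/2]/t}\right\rangle ,
\qquad \langle s_is_j\rangle=t\,(H^{-1})_{ij}\,,
\label{formal}
\eeq
by Taylor expansion and Wick's rule. The matrix $H$ need not be positive.
If $A$ is supported close to the origin, the stationary phase theorem
(\cite{Hormander}, sect.~7.7) gives, to all orders as $\tau\to+\infty$,
\beq
\fl
\int ds\,A\,e^{i\tau S}\sim
\left(\frac{2\pi}{\tau}\right)^{n/2}
\frac{e^{i\tau S(0)+i\pi\,\sgn H/4}}{\sqrt{|\det H|}}
\left.\spint ds\,A\,e^{-S/t}\right|_{t=i/\tau} ,
\label{statphase}
\eeq
while a compactly supported amplitude that avoids all stationary points
contributes $O(\tau^{-\infty})$. For $H>0$ the same series, multiplied by
$(2\pi t)^{n/2}(\det H)^{-1/2}e^{-S(0)/t}$, is Laplace's expansion of
$\int ds\,Ae^{-S/t}$.

We allow $A$ to be a polynomial in $1/t$, and use two rules. We may
integrate by parts under $\spint$, because the left side of
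\refeq{statphase} vanishes for a total derivative. We may also
differentiate under $\spint$ with respect to any parameter that leaves the
2-jet of $S$ at the origin unchanged.

Put $u(x)=f(x)-x$. A constant sequence $x_i=x$ is a stationary point of
$S_n$ exactly when $u(x)u'(x)=0$, so there are two kinds.

The first kind is a fixed point, $u=0$, with stability
$\Lambda=f'\neq\pm1$. The contribution of its $n$th repeat to
\refeq{trace} is the series studied in ref.~\cite{CDMV2},
\beq
\Tloc_n=\sum_{N\geq0}C_{n,2N}\,\sigma^{2N}\,,\qquad
C_{n,0}=\frac{1}{|1-\Lambda^n|}\,.
\label{local}
\eeq

The second kind is a point $x_*$ with $f'(x_*)=1$ and
$m=u(x_*)\neq0$. There the noise returns the trajectory to $x_*$ at every
step, at the cost of an action $S_n=nm^2/2$. This is the shortest of the
generalized periodic orbits of refs.~\cite{SPVV,PVV}, and we call it a
{\em noisy fixed point}. There is one between any two fixed points, at a
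maximum of $|u|$. Its stability is governed by the number
\beq
\gamma=-m\,f''(x_*)\,,
\eeq
which is the same for congruent maps.

\section{The first two traces to all orders}
\label{s:two}

\subsection{Coordinates on the graph}

The two kinds of saddlepoint can be treated together. We describe the
graph of $f$ by the coordinates
\beq
U=f(x)-x\,,\qquad V=\frac{f(x)+x}{2}\,,
\eeq
so that $x=V-U/2$ and $f(x)=V+U/2$, and translate the origin so that $V=0$
at the saddlepoint. We parametrize the graph by a variable $s$ in which
$U$ takes a standard form:
\begin{itemize}
\item[(F)] At a fixed point with $\Lambda\neq0,\pm1$ we take $U=s$.
\item[(N)] At a noisy fixed point with $\gamma\neq0,2,4$ we reflect the
map, if necessary, to make $f''(x_*)<0$. We then take $U=m-s^2$, with $x$
increasing in $s$.
\end{itemize}
The shape of the map is now contained in $V(s)$, which we split into odd
and even parts,
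\beq
V=a(s)+c(s)\,,\qquad a=\sum_{j\geq0}a_js^{2j+1}\,,\qquad
c=\sum_{j\geq1}c_js^{2j}\,.
\eeq
The slope $\kappa=a_0$ is nonzero. Explicitly,
\bea
\mbox{(F)}\qquad&\kappa=\frac{\Lambda+1}{2(\Lambda-1)}\,,\qquad
 &c_1=-\frac{f''}{2(\Lambda-1)^3}\,,
\label{kappaF}\\
\mbox{(N)}\qquad&\kappa=\sqrt{-2/f''}\,,\qquad
 &\gamma=2m/\kappa^2\,.
\label{kappaN}
\eea
Subscripts $0,1$ on $x$, $U$ and $V$ will denote values at $s_0,s_1$. The
first two actions are
\beq
\fl
S_1=\frac{U^2}{2}\,,\qquad S_2=\frac{Y^2}{4}+W^2\,,\qquad
Y=U_0+U_1\,,\qquad W=V_0-V_1\,.
\label{actions}
\eeq
The Hessian of $S_2$ in $(s_0,s_1)$ does not depend on $c$. Its
determinant is $4\kappa^2$ in case (F) and $\kappa^4\gamma(\gamma-4)$ in
case (N). We have to understand the two series
\beq
Z_1=\spint ds\,x'\,e^{-S_1/t}\,,\qquad
Z_2=\spint ds_0\,ds_1\,x_0'x_1'\,e^{-S_2/t}\,.
\eeq

\subsection{One-point integral}

Since $S_1$ is even in $s$, only the even part of $x'=V'-U'/2$
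contributes. In case (F) this gives
\beq
Z_1=-\frac12+\sum_{j\geq0}(2j+1)!!\,a_j\,t^j\,.
\label{Z1}
\eeq
In case (N) we have $S_1=m^2/2-ms^2+s^4/2$. The coefficient of $t^j$ in
$Z_1$ is $(2j+1)!!\,(-2m)^{-j}a_j$, plus a linear combination of
$a_0,\ldots,a_{j-1}$ with coefficients that depend only on $m$. In both
cases $Z_1$ determines $a$ and is independent of $c$.

\subsection{Two-point integral}

To see how $Z_2$ depends on $c$, we replace $c$ by $\epsilon c$. Then $Y$
is unchanged and
\[
\pde_\epsilon W=D\,,\qquad D=c(s_0)-c(s_1)\,.
\]
Write $e^{-S_2/t}=\Psi=P(Y)G(W)$, with $P=e^{-Y^2/4t}$ and $G=e^{-W^2/t}$,
and let $\{A,B\}=\pde_0A\,\pde_1B-\pde_1A\,\pde_0B$, where
$\pde_i=\pde/\pde s_i$. The measure splits into three terms,
\beq
x_0'x_1'=V_0'V_1'+\frac14\,U_0'U_1'+\frac12\,\{Y,W\}\,.
\label{measure}
\eeq
The contribution of the last term does not depend on $\epsilon$, because
\[
\pde_\epsilon\left(\Psi\{Y,W\}\right)=\{Y,\Psi D\}
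=\pde_1(\Psi D\,\pde_0Y)-\pde_0(\Psi D\,\pde_1Y)
\]
is a total derivative. Under
$(s_0,s_1,\epsilon)\to(-s_0,-s_1,-\epsilon)$ the quantities $Y^2$, $W^2$,
$V_0'V_1'$ and $U_0'U_1'$ are all invariant. Hence {\em $Z_2$ is an even
function of $c$}.

Now let $G_2$ be a second primitive of $G$. Then
$G(W)V_0'V_1'=-\pde_0\pde_1G_2(W)$, and so
\[
\pde_\epsilon^2\left(G\,V_0'V_1'\right)=-\pde_0\pde_1\left(G\,D^2\right).
\]
Two integrations by parts move $\pde_0\pde_1$ onto $P(Y)$, where it
produces $P''U_0'U_1'$. Adding the second term of \refeq{measure}, we find
\[
\pde_\epsilon^2Z_2=\spint ds_0\,ds_1
\left(\frac14PG''-P''G\right)D^2\,U_0'U_1'\,.
\]
The terms of order $1/t$ in the bracket cancel. What remains is the
identity
\beq
\pde_\epsilon^2Z_2=\frac1{t^2}\spint ds_0\,ds_1
\left(W^2-\frac{Y^2}{4}\right)D^2\,U_0'U_1'\;e^{-S_2/t}\,,
\label{key}
\eeq
valid to all orders in $t$ and for all $\epsilon$.

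The part of $Z_2$ quadratic in $c$ is half of \refeq{key} at $\epsilon=0$.
It has the form
\beq
\sum_{l,j\geq1}c_lc_j\left(q_{lj}\,t^{l+j-1}+O(t^{l+j})\right),
\label{quadratic}
\eeq
where $q_{lj}=q_{jl}$ is a plain Gaussian average. We evaluate it in the
Appendix, eqs.~\refeq{qF} and \refeq{qN}. In each case it is a sum of
terms of one sign, and
\beq
q_{lj}\neq0\quad\mbox{for all }l,j\geq1\,,\qquad
\mbox{except that }q_{11}=0\mbox{ in case (F).}
\label{nonzero}
\eeq

\subsection{Recursion}

Rescale $s\to\sqrt t\,s$ in \refeq{formal}. Each $c_j$ then comes with a
factor $t^{j-1/2}$, each $a_j$ with $t^j$, and no negative powers of $t$
appear. Give $c_j$ the weight $2j-1$. The coefficient of $t^N$ in $Z_2$ is
thus a polynomial in the $c_j$ whose monomials have weight at most $2N$.
By evenness they also have even degree.

Suppose that two graphs have the same $U(s)$, the same $a$ and the same
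$Z_2$, with even parts $c$ and $\tilde c$ that are not both zero. Let $l$
be the first index at which one of them has a nonzero coefficient. At
order $t^{2l-1}$ the only nonconstant monomial that can contribute is
$c_l^2$, so
\[
q_{ll}\left(c_l^2-\tilde c_l^2\right)=0\,.
\]
By \refeq{nonzero} this gives $\tilde c_l=\pm c_l$, unless we are in case
(F) with $l=1$, where we have to assume it. After changing the overall
sign of $\tilde c$ if necessary, $\tilde c_l=c_l\neq0$.

Suppose that the two series first differ at an index $j>l$, and look at
order $t^{l+j-1}$. A monomial that contains some $c_i$ with $i\geq j$ has
at least one more factor, of weight at least $2l-1$. The weight bound
leaves only $c_lc_j$. All other monomials agree for the two graphs, so
\beq
2\,q_{lj}\,c_l\left(c_j-\tilde c_j\right)=0\,,
\label{recursion}
\eeq
which contradicts \refeq{nonzero}. We have proved the following.

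\begin{lemma}
\label{l:inversion}
In case {\rm(N)}, the number $m$ and the series $Z_1,Z_2$ determine $a$,
and determine $c$ up to an overall sign. In case {\rm(F)}, the number
$|c_1|$ and the series $Z_1,Z_2$ do the same.
\end{lemma}

No coefficient of $c$ is required to be nonzero.

\section{Trace formula inverted at a fixed point}
\label{s:fixed}

\subsection{Reconstruction of the map}

The leading terms in \refeq{local} give $|\Lambda-1|$ and $|\Lambda+1|$,
and hence $\Lambda$. The local traces then give $Z_1$ and $Z_2$, since
\[
\Tloc_1=\sgn(\Lambda-1)\,Z_1\,,\qquad \Tloc_2=\frac{Z_2}{2|\kappa|}\,.
\]
By \refeq{kappaF}, knowing $|c_1|$ is the same as knowing $|f''|$. The
sign left open by lemma~\ref{l:inversion} is harmless: $c\to-c$ replaces
$x(s)$ by $-x(-s)$, which is the reflection $f(x)\to-f(-x)$.

When $f''\neq0$ the recursion also works at finite order. At fixed
$\Lambda$ and $f''$, the derivatives $f^{(3)},\ldots,f^{(2N+1)}$
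correspond one to one to $a_1,\ldots,a_N$ and $c_2,\ldots,c_N$, because
$x(s)$ is the inverse function of $u(x)$. By \refeq{Z1}, $C_{1,2j}$ is a
nonzero multiple of $a_j$. By the weight count, $C_{2,2j}$ involves only
coefficients with index at most $j$. For $j\geq2$ it is affine in $c_j$,
with the nonzero slope $q_{1j}c_1/|\kappa|$.

\begin{theorem}
\label{t:local}
Let $f$ be smooth near a fixed point with $\Lambda\neq0,\pm1$. The series
$\Tloc_1$ and $\Tloc_2$, together with the value of $|f''|$ at the fixed
point, determine the Taylor series of $f$ up to reflection. For fixed
$\Lambda$ and fixed $f''\neq0$, the correspondence
\[
\left(f^{(3)},\ldots,f^{(2N+1)}\right)\longmapsto
\left(C_{1,2},\ldots,C_{1,2N};\ C_{2,4},\ldots,C_{2,2N}\right)
\]
is a bijection of $\mathbb{R}^{2N-1}$ for every $N\geq1$.
\end{theorem}

The corrections through order $\sigma^{2N}$ depend on $2N+1$ derivatives
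of the map, and the theorem recovers all of them except the second. In
particular, all higher repeats are determined by the first two and by
$|f''|$.

\subsection{Solvable conjugacies}

The vanishing of $q_{11}$ is visible in ref.~\cite{CDMV2}. Write an
analytic $f$ as $f=h(\Lambda h^{-1})$, with conjugating function
$h=x+h_2x^2+h_3x^3+\cdots$. The second order correction found there is
\beq
\fl
C_{n,2}=\frac{n\mu}{2}\,(w\pde_w)^2\frac{1}{|1-w|}\,,\qquad
w=\Lambda^n\,,\qquad\mu=6\,(2h_2^2-h_3)\,,
\label{second}
\eeq
and it contains $h_2$ only through $\mu$. One might hope that higher
orders always separate $h_2$ from $h_3$. We now show that they do not.

Put $\Phi=h^{-1}$, so that $\Phi''(0)=-2h_2$ and $\Phi'''(0)=\mu$.
Consider the maps for which $\Phi''=b+\mu\Phi$, that is,
\beq
\Phi(x)=\frac{\sinh\omega x}{\omega}
+b\,\frac{\cosh\omega x-1}{\omega^2}\,,\qquad \omega^2=\mu\,,
\label{family}
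\eeq
with $b$ and $\mu$ real, and $\Phi=x+bx^2/2$ for $\mu=0$. They have
$f''(0)=b\Lambda(1-\Lambda)$ and $\Phi'^2=1+2b\Phi+\mu\Phi^2$. In the
variable $\xi=\Phi(x)$, both the composition operator
${\cal K}\varphi=\varphi\circ f$ and the second derivative are triangular
on polynomials:
\bea
{\cal K}\,\xi^K&=&\Lambda^K\xi^K\,,
\label{triangular}\\
\pde_x^2\,\xi^K&=&\mu K^2\xi^K+bK(2K-1)\,\xi^{K-1}+K(K-1)\,\xi^{K-2}\,.
\nonumber
\eea

To convert this into a statement about traces, we take the kicks
$\eta_i=x_{i+1}-f(x_i)$ as integration variables, as in ref.~\cite{PVV}.
This gives
\beq
\Tloc_n=\left.e^{t\nabla_\eta^2/2}\,
\frac{1}{|1-F_\eta'(x_\eta)|}\right|_{\eta=0},
\label{kicks}
\eeq
where $F_\eta$ is the composition of the $n$ maps $f+\eta_i$, and $x_\eta$
is its fixed point near the origin.

Suppose first that $|\Lambda|<1$. For all small complex $\eta$, the map
$\Gamma_\eta=\Phi\circ F_\eta\circ h$ sends a fixed small disc around
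$\xi=0$ into a smaller concentric disc. Integrating around the boundary,
as is usual for analytic transfer operators~\cite{Rugh,CSPVD}, we have
\[
\frac{1}{1-F_\eta'(x_\eta)}
=\oint\frac{d\xi}{2\pi i}\,\frac{1}{\xi-\Gamma_\eta(\xi)}
=\sum_{K\geq0}\oint\frac{d\xi}{2\pi i}\,
\frac{\Gamma_\eta(\xi)^K}{\xi^{K+1}}\,.
\]
The sum converges uniformly in $\eta$, so it can be differentiated term by
term. The operation in \refeq{kicks} turns $\Gamma_\eta^K$ into
$({\cal K}e^{t\pde_x^2/2})^n\xi^K$, and the contour integral extracts the
diagonal element. By \refeq{triangular},
$\Tloc_n=\sum_K\Lambda^{nK}e^{n\mu tK^2/2}$ order by order in $t$.
Equivalently,
\beq
\Tloc_n=\left.\exp\left[\frac{n\mu\sigma^2}{2}\,(w\pde_w)^2\right]
\frac{1}{|1-w|}\right|_{w=\Lambda^n}.
\label{exact}
\eeq
At fixed $b$ and $\mu$ the Taylor coefficients of $f=h(\Lambda\Phi)$ are
polynomials in $\Lambda$. Apart from the common factor
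$\sgn(1-\Lambda^n)$, each order of \refeq{kicks} and of \refeq{exact} is
therefore a rational function of $\Lambda$. Hence \refeq{exact} holds for
$|\Lambda|>1$ as well. In that case it says that the fixed point
contributes to the spectral determinant the factor
\beq
\prod_{k=0}^\infty
\left(1-\frac{z\,e^{\mu\sigma^2(k+1)^2/2}}{|\Lambda|\Lambda^k}\right),
\eeq
read as a series in $z$ and $\sigma^2$. This is the resummed second order
result of ref.~\cite{CDMV2}, with no further corrections.

Conversely, let an analytic $f$ satisfy \refeq{exact} for $n=1,2$ and some
real $\mu$. The member of \refeq{family} with the same $\Lambda$, $\mu$
and $f''(0)$ has the same two local traces. By theorem~\ref{t:local} it
equals $f$ up to a reflection, and a reflection only changes the sign of
$b$.

\begin{theorem}
\label{t:solvable}
Let $f$ be analytic at a fixed point with $\Lambda\neq0,\pm1$. The
exponentiated second order formula \refeq{exact} holds to all orders for
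$n=1,2$ if and only if $h^{-1}$ has the form \refeq{family}, and it then
holds for every $n$. In particular, all noise corrections vanish if and
only if $f$ is linear or satisfies
\[
(1+bf)^2-1=\Lambda\left[(1+bx)^2-1\right]
\]
for some $b\neq0$.
\end{theorem}

The parameter $b$ does not occur in \refeq{exact}. Varying it gives a
family of noncongruent germs with identical local traces, so $|f''|$
cannot be omitted from theorem~\ref{t:local}. These families are discrete
time relatives of the shape invariant potentials of supersymmetric quantum
mechanics~\cite{CKS}, several of which also carry a parameter that does
not affect the levels.

\section{Trace formula inverted beyond all orders}
\label{s:global}

The weak noise series of $\tr\Lnoise{n}$ is a sum over all periodic points
of period $n$. All of them have zero action, and we have no way of
extracting \refeq{local} from the sum. A noisy fixed point has two
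advantages: its action distinguishes it from other saddlepoints, and its
$q_{11}$ does not vanish.

\subsection{Regular maps}

We call a noisy fixed point {\em regular} if $\gamma\neq0,2,4$ and if, for
$n=1$ and $n=2$, the constant sequence $x_i=x_*$ is the only stationary
point of $S_n$ with action $nm^2/2$. We call a map regular if it has a
noisy fixed point and all its noisy fixed points are regular. Conditions
of the same kind, a simple length and finitely many excluded stabilities,
are imposed in ref.~\cite{Zelditch}.

Let $f$ and $g$ be regular, analytic and isospectral, and let both satisfy
\refeq{growth}. Choose a noisy fixed point $x_*$ of $f$. Take the window
$\chi$ in \refeq{window} equal to 1 near $nm^2/2$. The level sets of $S_n$
are compact and $x_*$ is nondegenerate, so a narrow enough window admits
no other stationary point. After a reflection that makes $f''(x_*)<0$,
eq.~\refeq{statphase} gives
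\beq
I_1(\tau)\sim\sqrt{\frac{\pi}{|m|\tau}}\;
e^{i\tau m^2/2-i\pi\,\sgn m/4}\,Z_1(i/\tau)\,,\qquad Z_1(0)=\kappa>0\,.
\label{I1}
\eeq
This does not decay rapidly, however narrow the window. The action $S_1$
of $g$ must therefore also have a stationary point on the level
$m^2/2>0$, and this point is a noisy fixed point of $g$. We reflect $g$ in
the same way, and narrow the windows until they suit both maps.

Comparing \refeq{I1} for the two maps shows that they have the same sign
of $m$ and the same $Z_1$. They then have the same $\kappa$ and $\gamma$,
and so the same Hessian of $S_2$. Comparing $I_2$ now shows that they have
the same $Z_2$. By lemma~\ref{l:inversion} the odd parts agree, and the
even parts satisfy $\tilde c=\pm c$.

If $\tilde c=c$, the translated graphs coincide near $x_*$, and by
analyticity they coincide everywhere. If $\tilde c=-c$, then
$\tilde V(s)=-V(-s)$, while $U$ is even in $s$. In terms of the translated
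maps this reads
\beq
g(-f(x))=-x\,.
\label{dual}
\eeq
The relation holds near $x_*$, and hence on the whole line. But
\refeq{growth} for $f$ and $g$ gives $|g(-f(x))|>|x|$ for large $|x|$, so
the second alternative cannot occur.

\begin{theorem}
\label{t:global}
Two regular analytic maps of the line that are expanding at infinity and
isospectral are congruent.
\end{theorem}

Regularity is generic in the following sense. Suppose that $u'$ has at
least one zero, that all its zeros are simple, and that each of the
functions $u(x)$ and $x+f(x)$ takes distinct values at them. Then {\em
$f+\theta$ is regular for almost every constant $\theta$}.

To see this, note that the zeros of $u'$ are countable and do not move
with $\theta$. The conditions on $\gamma$ and on $S_1$ exclude only
countably many values of $\theta$. For the condition on $S_2$, fix one
zero $x_*$, and put $m_\theta=u(x_*)+\theta\neq0$ and
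$d=2u(x_*)-u(x_0)-u(x_1)$. By \refeq{actions}, the action of $f+\theta$
satisfies
\[
S_2-m_\theta^2=W^2+d^2/4-m_\theta d\,,
\]
where $W$ and $d$ do not depend on $\theta$. Consider a stationary point
at which this expression vanishes. If $d=0$, then $W=0$ and
$u'(x_0)=u'(x_1)=0$, and our assumptions force $x_0=x_1=x_*$. If $d\neq0$,
the point is a critical point of the fixed function $W^2/d+d/4$, with
critical value $m_\theta$. By Sard's theorem such $\theta$ form a set of
measure zero.

\subsection{Concave maps}
\label{s:concave}

Theorem~\ref{t:global} assumes that both maps are regular. For concave
maps it suffices to assume this of one of them. Let ${\cal C}$ be the
class of concave analytic maps of the line with two fixed points
$x_L<x_R$, both repelling. Then $f'$ is strictly decreasing,
$f'(x_L)>1$ and $f'(x_R)<-1$. The graph lies below its tangents at the
fixed points, which gives \refeq{growth}. There is exactly one noisy fixed
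point, and $m=\max u>0$.

We first examine the stationary points of $S_2$ with positive action. They
satisfy $y_1=f'(x_0)y_0$ and $y_0=f'(x_1)y_1$. Hence $y_0$ and $y_1$ are
both nonzero, and
\beq
f'(x_0)=p\,,\qquad f'(x_1)=1/p\,,\qquad y_1=p\,y_0\,.
\label{stationary}
\eeq

Suppose that $p>0$. Concavity gives
\[
x_L\leq f(x_0)+p\,(x_L-x_0)\,,\qquad x_L\leq f(x_1)+(x_L-x_1)/p\,.
\]
Adding $p$ times the second inequality to the first gives
$y_0+py_1\geq0$, so $y_0$ and $y_1$ are positive. The gradients of $y_0$
and $y_1$ are both orthogonal to the vector $(1,p)$. The second derivative
of $S_2$ along this vector is therefore
$y_0f''(x_0)+p^2y_1f''(x_1)\leq0$, and the Hessian is not positive
definite.

Suppose that $p<0$. Exchanging the two points if necessary, we have
$y_0>0>y_1$. The value $p=-1$ would give $x_0=x_1$ and $y_0=y_1$, so it
does not occur. If $-1<p<0$, then $x_0<x_1$ and
\[
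|y_1|<y_0=f(x_0)-x_1<u(x_0)\leq m\,.
\]
If $p<-1$, then $-1<f'(x_1)<0$, so $x_1<x_R<f(x_1)$. Also $f(x_1)<x_0$,
because $y_1<0$. Using $f'<-1$ on $[x_R,x_0]$, and then $y_0>0$, we get
\[
\fl
y_0<|y_1|=x_0-f(x_1)<x_0-x_R<x_R-f(x_0)<x_R-x_1<u(x_1)\leq m\,.
\]
In both cases $S_2<m^2$. Thus {\em for a map in ${\cal C}$, every
stationary point on the level $S_2=m^2$ has $p>0$, and none of them is a
nondegenerate minimum.}

Now let $f\in{\cal C}$ be regular, and let $g$ be any map in ${\cal C}$
isospectral to $f$. The argument following \refeq{I1} shows that $g$ has
the same $m$. By \refeq{volume}, the set $|S_n-nm^2/2|<\epsilon$ has the
same volume for both maps. For $f$, the Morse lemma bounds this volume by
$O(\epsilon^{1/2})$ when $n=1$, and by $O(\epsilon\ln(1/\epsilon))$ when
$n=2$. At a degenerate stationary point the action is constant to second
order along some direction. Such a point would make the volume at least a
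constant times $\epsilon^{1/3}$ when $n=1$, or $\epsilon^{1/2+1/3}$ when
$n=2$. So the stationary points of $g$ on these two levels are
nondegenerate, and hence finite in number.

Equation \refeq{I1} now applies to $g$, and shows that $g$ has the same
$\kappa$ and $\gamma$ as $f$. The constant sequence therefore makes the
same leading contribution to $I_2$ for both maps. For $f$ there is no
other contribution, so the remaining stationary points of $g$ on the level
$m^2$ must satisfy
\beq
\sum\frac{e^{i\pi\,\sgn H/4}}{\sqrt{|\det H|}}=0\,.
\eeq
There are no minima among them, so every phase is $1$ or $-i$. Such terms
cannot cancel, and the sum must be empty. Hence $g$ is regular and
theorem~\ref{t:global} applies. The congruence cannot be a reflection,
which would make a concave map convex.

\begin{theorem}
\label{t:concave}
Let $f$ and $g$ be concave analytic maps, each with two repelling fixed
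points, and let $f$ be regular. If $g$ is isospectral to $f$, then
$g(x)=f(x-x_0)+x_0$ for some constant $x_0$.
\end{theorem}

\section{The quartic repeller and the logistic map}
\label{s:examples}

We now verify regularity by hand for the maps
\beq
f(x)=M-Bx^k\,,\qquad M,B>0\,,\qquad k\mbox{ even}\,,
\label{power}
\eeq
whenever they belong to ${\cal C}$. For $p>0$ define
\[
\fl
f^*(p)=\max_x\,[f(x)-px]=M+Lp^{k/(k-1)}\,,\qquad
L=(1-1/k)\,(kB)^{-1/(k-1)}\,.
\]
Then
\beq
m=M+L\,,\qquad\gamma=m\,(k-1)\,(kB)^{1/(k-1)}\,.
\eeq
By \refsect{s:concave}, we need only exclude stationary points
\refeq{stationary} with $p>0$, $p\neq1$ and action $m^2$.

Let $x_0$ and $x_1$ be the points of slope $p$ and $1/p$, and put
$\psi(p)=f^*(p)+pf^*(1/p)$. Since $df^*/dp=-x_0$, we have $\psi=y_0+py_1$
and $\psi'=y_1$. The condition $y_1=py_0$ then says that $p$ is a critical
point of $\psi^2/[2(1+p^2)]$, and the critical value is the action. With
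$p=e^\phi$ and $\alpha=k/(k-1)-1/2$, this function is
\[
\frac{\left[M\cosh(\phi/2)+L\cosh\alpha\phi\right]^2}{\cosh\phi}\,.
\]
An unwanted stationary point is therefore a double zero, at $\phi\neq0$,
of the even function
\[
\fl
R(\phi)=\left[M\cosh(\phi/2)+L\cosh\alpha\phi\right]^2-m^2\cosh\phi
=\sum_{j\geq1}R_j\,\frac{\phi^{2j}}{(2j)!}\,,
\]
whose coefficients are
\[
\fl
R_j=\frac{M^2}{2}-m^2+\frac{L^2}{2}\,(2\alpha)^{2j}
+ML\left[(\alpha+1/2)^{2j}+(\alpha-1/2)^{2j}\right].
\]
This expression is convex in $j$ and tends to infinity. At $j=0$ it takes
the negative value $-(M^2+L^2)/2$. Hence there is a $J\geq1$ such that
$R_j<0$ for $j<J$ and $R_j>0$ for $j>J$. The function $\phi^{-2J}R(\phi)$
then has a strictly positive derivative for $\phi>0$, so $R$ has no double
zero there. The map \refeq{power} is thus regular unless $\gamma=2$ or
$\gamma=4$.

The repeller $20[(1/2)^4-(1/2-x)^4]$ of
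refs.~\cite{CDMV1,CDMV2,CSPVD} is a translate of $3/4-20x^4$. The right
fixed point of the latter exceeds $1/4$, so its stability is less than
$-5/4$ and the map belongs to ${\cal C}$. It has
$\gamma=(9/4)(1+80^{1/3})>4$. The logistic map $rx(1-x)$ is a translate of
$(r-2)/4-rx^2$. It belongs to ${\cal C}$ for $r>3$, and has
$\gamma=(r-1)^2/2>2$.

\begin{corollary}
The quartic repeller, and every logistic map with $r>3$ and
$r\neq1+\sqrt8$, is determined up to translation, among all concave
analytic maps with two repelling fixed points, by $\tr\Lnoise{}$ and
$\tr\Lnoise{2}$ on any interval of noise strengths.
\end{corollary}

\section{Summary and outlook}

We have inverted the stochastic trace formula for one-dimensional maps
with Gaussian noise. The first trace measures the odd part of the graph,
in coordinates adapted to the diagonal. The second trace is quadratic in
the even part to leading order, with coefficients that do not vanish apart
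from one. The two traces thus yield the Taylor series of the map by a
triangular recursion.

At an ordinary fixed point the exceptional coefficient causes one number
to be lost. This loss is real, and it leads to the complete list of maps
for which the second order result of the smooth conjugation method is
exact. At a noisy fixed point the only ambiguity is the inversion
\refeq{dual}, which expansion at infinity rules out. For regular maps the
freedom of arbitrary smooth conjugations, present in the deterministic
spectrum, is therefore reduced by the noise to translations and
reflections.

Several questions remain. The global theorems use the exact traces, and we
have not shown that the weak noise series of the full traces would
suffice. We do not know whether irregular maps, such as the logistic map
at $r=1+\sqrt8$, can have isospectral partners. Nor do we know whether
\refeq{family} is the only case in which the local traces of all repeats
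fail to determine $|f''|$. Orientation preserving expanding circle maps
have no point with $f'=1$, so they need a different argument, as do longer
cycles and higher dimensions. For applications, the most interesting
question is whether the escape rate alone, as a function of the noise
strength, already determines the map.

\appendix
\section{Gaussian integrals}

We give here the two calculations postponed in the main text.

\medskip\noindent
{\em Trace class property.}
Let ${\cal H}_\Delta=L^2(e^{-2x^2/\Delta}dx)$ with
$\Delta>2t/(\lambda^2-1)$, and choose $\Delta'$ such that
\[
\Delta+t<\Delta'<\lambda^2\Delta-t\,.
\]
Splitting the noise into two independent halves factorizes $\Lnoise{}$.
The first factor maps ${\cal H}_\Delta$ to ${\cal H}_{\Delta'}$ and has
kernel proportional to $e^{-(f(x)-x')^2/t}$. The second maps
${\cal H}_{\Delta'}$ back to ${\cal H}_\Delta$ and has kernel proportional
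to $e^{-(x-x')^2/t}$. After integration over $x'$, their squared
Hilbert--Schmidt norms are proportional to
\[
\fl
\int dx\,\exp\left(\frac{2x^2}{\Delta}-\frac{2f(x)^2}{\Delta'+t}\right)
\qquad\mbox{and}\qquad
\int dx\,\exp\left(\frac{2x^2}{\Delta'}-\frac{2x^2}{\Delta+t}\right).
\]
Both integrals are finite, the first by \refeq{growth}. So $\Lnoise{}$ is
of trace class. The trace of a product of two or more Hilbert--Schmidt
operators is the cyclic integral of their kernels, in which the weights
cancel. By Lidskii's theorem it is also the sum of the
eigenvalues~\cite{Simon}. This proves \refeq{trace}.

\medskip\noindent
{\em The coefficients $q_{lj}$ at a fixed point.}
Put $D_j=s_0^{2j}-s_1^{2j}$ and $X=s_0-s_1$. In case (F), \refeq{key}
gives
\[
q_{lj}\,t^{l+j-1}=\frac{1}{2t^2}
\left\langle\left(\kappa^2X^2-Y^2/4\right)D_lD_j\right\rangle .
\]
Here $Y=s_0+s_1$ and $X$ are independent Gaussians, with variances $2t$
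and $2t\rho$, where
\[
\rho=\frac{1}{4\kappa^2}=\left(\frac{\Lambda-1}{\Lambda+1}\right)^2 .
\]
By the binomial theorem,
$D_j=2^{1-2j}\sum_{i\ \rm odd}{2j\choose i}X^iY^{2j-i}$, which is
symmetric in $X$ and $Y$. Therefore
\[
D_lD_j=\sum_{\alpha+\beta=l+j}e_{\alpha\beta}\,Y^{2\alpha}X^{2\beta}\,,
\qquad \alpha,\beta\geq1\,,\qquad e_{\alpha\beta}=e_{\beta\alpha}>0\,.
\]
Inserting $\kappa^2X^2-Y^2/4$ multiplies the average of
$Y^{2\alpha}X^{2\beta}$ by $t(\beta-\alpha)$. Pairing $(\alpha,\beta)$
with $(\beta,\alpha)$, we obtain
\beq
\fl
q_{lj}=2^{l+j-1}\sum_{\alpha<\beta}e_{\alpha\beta}\,(\beta-\alpha)\,
(2\alpha-1)!!\,(2\beta-1)!!\,\left(\rho^\beta-\rho^\alpha\right).
\label{qF}
\eeq
Every term has the sign of $\rho-1$, and $\rho\neq1$ because
$\Lambda\neq0$. The sum is empty only for $l=j=1$. Thus $q_{11}=0$, in
agreement with \refeq{second}, and all other $q_{lj}$ are nonzero. For
example, $q_{12}=6\rho(\rho-1)$.

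\medskip\noindent
{\em The coefficients $q_{lj}$ at a noisy fixed point.}
In case (N) we have $W^2-Y^2/4=-m^2+O(s^2)$ and $U_0'U_1'=4s_0s_1$, so
\[
\fl
q_{lj}\,t^{l+j-1}=-\frac{2m^2}{t^2}\langle s_0s_1D_lD_j\rangle
=-\frac{4m^2}{t^2}\left(\langle s_0^{2l+2j+1}s_1\rangle
-\langle s_0^{2l+1}s_1^{2j+1}\rangle\right).
\]
The Hessian of $S_2$ is
\[
H=\kappa^2\left(\begin{array}{cc}2-\gamma&-2\\-2&2-\gamma\end{array}\right),
\]
which gives $\langle s_0^2\rangle=\langle s_1^2\rangle=vt$ and
$\langle s_0s_1\rangle=\varrho\,vt$, with
\[
v=\frac{2-\gamma}{\kappa^2\gamma(\gamma-4)}\,,\qquad
\varrho=\frac{2}{2-\gamma}\,.
\]
Each of the two moments is a sum over $(2l+2j+1)!!$ Wick pairings. In the
first, every pairing has exactly one line joining $s_0$ to $s_1$. In the
second, let $N_i$ be the number of pairings with $i$ such lines. Only odd
$i$ occur, and $N_3>0$ because $l,j\geq1$. Subtracting, we find
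\beq
q_{lj}=-4m^2v^{l+j+1}\varrho\sum_{i\geq3,\ i\ \rm odd}
N_i\left(1-\varrho^{\,i-1}\right).
\label{qN}
\eeq
For $\gamma\neq0,2,4$, the numbers $v$ and $\varrho$ are finite and
nonzero, and $\varrho^2\neq1$. Every term of the sum has the sign of
$1-\varrho^2$, so $q_{lj}\neq0$. This completes the proof of
\refeq{nonzero}.

\end{document}
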